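\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{fact}{Fact}
\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\emit}{\mathtt{emit}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Input/Output Bounds for Sparse Matrix Multiplication and the Cost of Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the multiplication of sparse matrices over a semiring in the I/O model, with memory size $M$, block size $B$, $N$ nonzero entries in the input and $Z$ in the product. Pagh and St\"ockel (ESA '14) proved a lower bound of $\Omega(T)$ I/Os, where $T=\frac NB\min\bigl(\sqrt{Z/M},N/M\bigr)$, and gave a Monte Carlo algorithm that meets it up to a polylogarithmic factor.

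We remove this factor for all fields, torsion-free rings and finite semirings: $O(\sort(N)+T)$ expected I/Os suffice, even when terms cancel. For the Boolean, tropical and all other zerosumfree semirings we obtain this bound deterministically. For an arbitrary semiring we reduce the factor to $O(\sqrt{\log M})$.

The last factor is best possible. We construct a commutative ring over which every randomized algorithm needs $\Omega(T\sqrt{\log M})$ I/Os when $Z=N^2/(M\log M)$ and $M^2\le N\le 2^{M^{1/3}}$. Over the same ring, an algorithm that never errs needs $\Omega(N^2/(MB))$ I/Os even when the product is zero.

The upper bounds split the product by input size and need no estimate of $Z$. The lower bound uses matrix scaling to limit what equality tests can reveal about the positions of the nonzero entries.
\end{abstract}

\section{Introduction}

This paper is about the amount of data that must be moved in order to multiply two sparse matrices. Such products are a basic step in graph algorithms, in numerical linear algebra and in the evaluation of database joins. Depending on the application, the entries are truth values, distances, integers or field elements, so it is natural to work over a semiring.

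For dense matrices, Hong and Kung~\cite{HK} determined the I/O complexity of semiring algorithms up to a constant factor. For sparse matrices, Pagh and St\"ockel~\cite{PS} determined it up to a polylogarithmic factor, in terms of the number of nonzero entries in the input and in the output. This leaves the question of whether their lower bound is the exact answer.

Our main contribution is to show that this depends on the semiring. Apart from the cost of sorting the input, their bound can be attained for all the usual semirings. It cannot be attained in general, and the largest possible gap is a factor $\Theta(\sqrt{\log M})$.

\subsection{Preliminaries}

Let $A,C\in R^{U\times U}$, where $R$ is a semiring with $0$ and $1$ whose multiplication need not be commutative. We write $\nnz(\cdot)$ for the number of nonzero entries, and put $N=\nnz(A)+\nnz(C)$ and $Z=\nnz(AC)$. The \emph{support} of a matrix is the set of positions of its nonzero entries. We call $A_{ik}C_{kj}$ an \emph{elementary product} and $k$ its \emph{inner index}. A semiring is \emph{zerosumfree} if $x+y=0$ implies $x=y=0$. The Boolean semiring, the tropical semirings and the nonnegative reals are examples. A ring is \emph{torsion-free} if its additive group is, as for $\mathbb Z$, $\mathbb R$ and matrix rings over them. Logarithms are binary.

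\medskip
\noindent{\bf External memory model.}
Internal memory holds $M$ words, an I/O moves a block of $B$ words to or from disk, and internal computation is free~\cite{AV}. Sorting $n$ words takes $\sort(n)=O(\lceil n/B\rceil(1+\log_{M/B}\lceil n/B\rceil))$ I/Os. A word holds one semiring element and $\Theta(\log U)$ bits. As in the upper bound of~\cite{PS}, semiring elements are abstract objects that can be copied, added, multiplied and tested for equality.

The constants $0$ and $1$ are available. An algorithm for a fixed finite semiring may use all its elements as constants. An algorithm for a field of positive characteristic may use one more constant: an element of multiplicative order at least $2U^5$, or a generator of the multiplicative group if there is no such element. Our upper bounds assume $M\ge c_0(B+\log U)$ for a large constant $c_0$. The sketches of~\cite{PS} also need $M=\Omega(\log U)$.

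\medskip
\noindent{\bf The problem we solve.}
The input is a list of the nonzero entries of $A$ and $C$ with their coordinates, in any order. The algorithm must call $\emit(\cdot)$ exactly once for each nonzero entry of $AC$. Emitting costs no I/Os, and $Z$ is not given. We write
\[
T(N,Z)=\frac NB\min\left(\sqrt{\frac ZM},\ \frac NM\right).
\]

\subsection{Related work}

Amossen and Pagh~\cite{AP} gave an output-sensitive I/O bound for Boolean products. Pagh and St\"ockel~\cite{PS} improved it to $T(N,Z)$ times a polylogarithmic factor, for every semiring and with error probability $1/U$. Their algorithm estimates the output size of rows and columns, cuts the product into blocks with $O(M/\log U)$ nonzero entries, and applies compressed matrix multiplication~\cite{Pagh} to each block. They also showed that, on a dense rectangular instance, every execution that uses only semiring operations needs $\Omega(T(N,Z))$ I/Os.

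Dusefante and Jacob~\cite{DJ} gave a cache-oblivious output-sensitive algorithm over fields, and Gleinig, Besta and Hoefler~\cite{GBH} attained the output-insensitive bound $O(N^2/(MB))$ cache-obliviously. Hu and Yi~\cite{HY} proved analogous output-sensitive bounds for massively parallel computation, without exploiting cancellation. Dinh et al.~\cite{Dinh} give lower bounds for individual sparsity patterns, for algorithms that form every elementary product. We know of no earlier work that closes the polylogarithmic gap of~\cite{PS}, or that proves a lower bound above $T(N,Z)$ for sorted input.

Another line of work counts arithmetic operations, often using fast matrix multiplication~\cite{VWWZ,JS,ABFK,BGGW,Graia}. The deterministic ring algorithms of~\cite{BGGW,Graia} are given a bound on $Z$ as a promise.

Our algorithms use several known ideas. Recursing on quadrants of the output is due to Williams and Yu~\cite{WY}, and removing a splitting row appears in~\cite{PS}. We also use hashing of output entries~\cite{Pagh}, Freivalds' test~\cite{Freivalds}, invertible Bloom lookup tables~\cite{GM}, and the Misra--Gries summary~\cite{MG} with its tail guarantee~\cite{BCIS}. Our lower bound divides an execution into phases as in~\cite{HK}. The method of rescaling a matrix and then comparing its trace with its Frobenius norm comes from Forster~\cite{Forster} and from rank bounds for design matrices~\cite{BDWY,DGOS}.

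\subsection{New results}

Our first result improves the upper bound of~\cite{PS} for every semiring.

\begin{theorem}\label{thm:upper}
Let $A,C\in R^{U\times U}$, $N=\nnz(A)+\nnz(C)$ and $Z=\nnz(AC)$. The nonzero entries of $AC$ can be emitted
\begin{enumerate}[label=(\alph*)]
\item with $O(\sort(N)+T(N,Z\log M))$ expected I/Os and error probability at most $1/U$, for every semiring $R$;
\item with $O(\sort(N)+T(N,Z))$ expected I/Os and error probability at most $1/U$, if $R$ is a field, a torsion-free ring or a fixed finite semiring;
\item deterministically with $O(\sort(N)+T(N,Z))$ I/Os, if $R$ is zerosumfree.
\end{enumerate}
\end{theorem}

Up to the sorting term, (b) and (c) are optimal in this model for all $N$ and $Z$, already for the reals and the nonnegative reals. To see this, fill the hard instance of~\cite{PS} with algebraically independent positive numbers. A correct execution then computes the product as a formal identity, so the lower bound of~\cite{PS} applies to it once its equality tests are deleted.

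It is natural to expect (b) to hold for every semiring. Our second result shows that it does not.

\begin{theorem}\label{thm:lower}
There are a commutative ring $R$ and a constant $c_1$ such that the following hold whenever $N\ge c_1M$ and $M\ge\log^3N$, even if subtraction is allowed.
\begin{enumerate}[label=(\alph*)]
\item Let $Z\ge M$. Suppose that an algorithm is correct with probability at least $2/3$ on every input over $R$ with $\nnz(A)+\nnz(C)\le N$ and $\nnz(AC)\le Z$. Then on one such input its expected number of I/Os is
\[
\Omega\left(\min\left(\frac{Z\log M}{B},\ \frac{N^2}{MB}\right)\right).
\]
\item An algorithm that never errs needs $\Omega(N^2/(MB))$ I/Os on some input over $R$ with $\nnz(A)+\nnz(C)\le N$ and $AC=0$.
\end{enumerate}
\end{theorem}

Part (a) matches Theorem~\ref{thm:upper}(a) for all $Z\ge\max(M,N^2/(M\log M))$. For $Z=N^2/(M\log M)$ and $N\ge M^2$ the sorting term is negligible, and the complexity is $\Theta(T(N,Z)\sqrt{\log M})$. So $\sqrt{\log M}$ cannot be replaced by any function of $M$ that grows more slowly. Part (b) shows that over general rings an output-sensitive algorithm must be allowed to err.

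We do not settle one range. For arbitrary semirings and $Z$ well below $N^2/(M\log M)$, the upper and lower bounds still differ by a factor of up to $\sqrt{\log M}$.

\medskip
\noindent{\bf Paper structure.}
Section~\ref{sec:small} computes products with a small output in a linear number of I/Os. Section~\ref{sec:upper} reduces the general problem to this case and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Matrix products with small output}\label{sec:small}

Call an instance \emph{prepared} if the entries of both matrices are sorted by inner index and carry the following \emph{labels}. Each entry in row $i$ of $A$ stores bits $\xi_i^t$, and each entry in column $j$ of $C$ stores bits $\zeta_j^t$, for $1\le t\le\lceil 13\log U\rceil$. These bits are uniform and independent, and take $O(1)$ words per entry. The \emph{size} of an instance is its number of entries.

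\begin{lemma}\label{lem:small}
There is a procedure that, on a prepared instance of size $n>M/2$, uses $O(n/B)$ I/Os and either emits a result or gives up without emitting anything. It has the following properties.
\begin{enumerate}
\item If $\nnz(AC)\le\kappa$, then for every choice of labels it gives up with probability at most $1/10$.
\item For every choice of its own coins, the probability over the labels that it emits a wrong result is at most $U^{-5}$.
\end{enumerate}
Here $\kappa=\Theta(M/\log M)$ for every semiring, and $\kappa=\Theta(M)$ for the semirings of Theorem~\ref{thm:upper}(b) and (c). For zerosumfree semirings the procedure is deterministic and needs no labels.
\end{lemma}

Throughout this section $Y=AC$. Since $M<2n\le4U^2$, both $M$ and $U$ exceed a large constant, and $\log M=O(\log U)$. Hash functions are random polynomials over a field of size $2^{O(\log U)}$, so a $\kappa$-wise independent function takes $O(\kappa)$ words. We choose the constant in $\kappa$ small enough for all data structures to fit in memory.

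\paragraph{High-level algorithm description.}
We first find the nonzero rows and columns of $Y$. If $Y$ is sparse, there are so few of them that the relevant entries for each inner index fit in memory. We can then feed the elementary products to a sketch that finds the support of $Y$. A last scan computes the values and checks that nothing was missed. We use the following substitute for linear algebra.

\begin{fact}\label{fact:zero}
If $v_1,\dots,v_m\in R$ are not all zero and $y\in\{0,1\}^m$ is uniform, then $\sum_j y_jv_j\ne0$ with probability at least $1/2$.
\end{fact}

Indeed, take $v_j\neq0$ and fix all other bits. The two possible sums are $w$ and $w+v_j$ for some $w$, and they cannot both be zero.

\begin{proof}[Lemma~\ref{lem:small}]
\emph{Zerosumfree semirings.}
One scan computes, for each $k$, the sums $a_k=\sum_iA_{ik}$ and $c_k=\sum_jC_{kj}$. A second scan ignores every $A_{ik}$ with $A_{ik}c_k=0$ and every $C_{kj}$ with $a_kC_{kj}=0$. As $R$ is zerosumfree, these entries occur only in elementary products that are zero. Every other entry occurs in a nonzero elementary product, so its row or column of $Y$ is nonzero.

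If more than $\kappa$ entries of $A$ or of $C$ remain for some $k$, we give up. Otherwise we hold them in memory and add their nonzero elementary products to a dictionary indexed by output position. We give up if the dictionary exceeds $\kappa$ positions, and otherwise emit its contents at the end. We give up only if $\nnz(Y)>\kappa$.

\medskip\noindent
\emph{Checking a candidate support.}
In the remaining cases we first compute a set $S$ of at most $\kappa$ positions, without looking at the labels. If $\nnz(Y)\le\kappa$, then $S$ will be the support of $Y$ with probability at least $9/10$. If any size bound stated below is exceeded, we give up at once.

Given $S$, one scan computes $Y_{ij}$ for $(i,j)\in S$, and for each $t$ the sum
\[
\chi_t=\sum_{(i,j)\notin S}\xi_i^t\zeta_j^t\,Y_{ij}.
\]
For each inner index $k$ we keep in memory the entries in the rows and columns that meet $S$. For each $t$ we also keep $\sum_i\xi_i^tA_{ik}$ over all other rows, and $\sum_j\zeta_j^tC_{kj}$ over all other columns. By distributivity these $O(\kappa+\log U)$ words determine the contribution of $k$.

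If every $\chi_t$ is zero, we emit the nonzero entries in $S$. Otherwise we give up. If $S$ contains the support, the check passes. If not, two applications of Fact~\ref{fact:zero} show that each $\chi_t$ is nonzero with probability at least $1/4$. The check then passes with probability at most $(3/4)^{13\log U}\le U^{-5}$.

It remains to find $S$. In the analysis we assume $\nnz(Y)\le\kappa$.

\medskip\noindent
\emph{Arbitrary semirings.}
Let $L=\lceil40\log M\rceil$ and $\kappa=\Theta(M/L)$. A \emph{filter} for vectors $v^1,\dots,v^L$ has $L$ tables of $r$ counters, where $r\in[16\kappa,32\kappa)$ is a power of two. Table $t$ has its own pairwise independent hash function $h_t$, and its counter $b$ holds the sum of $v^t_x$ over the keys $x$ with $h_t(x)=b$. A key $x$ \emph{passes} if counter $h_t(x)$ of table $t$ is nonzero for at least $L/4$ values of $t$.

Suppose that the $v^t$ are independent and vanish outside a fixed set $S_0$ of at most $\kappa$ keys, and that $\Pr[v_x^t\ne0]\ge1/2$ for $x\in S_0$. In each table, a key of $S_0$ sees a nonzero counter with probability at least $\frac12\cdot\frac{15}{16}$. Any other key does so with probability at most $\frac1{16}$. By Hoeffding's inequality, each key is classified correctly except with probability $M^{-4}$.

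To find the nonzero rows, let $v^t=Yy^t$, where $j\mapsto(y^1_j,\dots,y^L_j)\in\{0,1\}^L$ is $\kappa$-wise independent. As $Y$ has at most $\kappa$ nonzero columns, Fact~\ref{fact:zero} shows that the assumptions above hold with $S_0$ the set of nonzero rows. One scan builds the filter: for each $k$, compute the $L$ values $(Cy^t)_k$, and add $A_{ik}(Cy^t)_k$ to the counter of row $i$ in table $t$.

We cannot store all rows that pass, so we separate them in two more scans. Let $F$ be the number of entries of $A$ in rows that pass but lie outside $S_0$. Then $\E F\le nM^{-4}$, so $F\le nM^{-3}$ except with probability $1/M$. The first scan runs the Misra--Gries algorithm on the entries in passing rows. It keeps a count for each row present, and whenever $2\kappa+1$ distinct rows are present it discards one entry of each. Let $I_0$ be the set of at most $2\kappa$ rows present at the end. Every discarded group has at least $\kappa+1$ entries in rows outside $S_0$, so at most $2F$ entries are discarded. Hence the passing rows outside $I_0$ contain at most $2F$ entries in total.

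The second scan writes the $L$ records $(i,t,A_{ik}(Cy^t)_k)$ for each of these entries. There are at most $2FL\le n/M^2$ records. Since $\log n=O(M)$, we can sort them in $O(n/B)$ I/Os, and so compute $v_i^t$ for every passing row outside $I_0$. Let $I$ consist of $I_0$ and those of these rows that have some $v_i^t\ne0$. Then $|I|\le3\kappa$, and $I\supseteq S_0$ except with probability $\kappa(M^{-4}+2^{-L})$.

In the same way we find a set $J$ of at most $3\kappa$ columns containing all nonzero columns. Finally, we build a filter on the keys $I\times J$, with every $v^t$ equal to $Y$ restricted to $I\times J$. This takes one scan, since at most $6\kappa$ entries are relevant for each $k$. Let $S$ be the set of passing positions. The total probability of failure is $O(1/M)$.

\medskip\noindent
\emph{Finite semirings.}
Only the $O(\kappa L)$ counters above take more than $O(\kappa+\log U)$ words. If $R$ is fixed and finite, a counter is a string of $O(1)$ bits. Since $L=O(\log U)$, all counters fit in $O(\kappa)$ words, and we may take $\kappa=\Theta(M)$.

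\medskip\noindent
\emph{Fields and torsion-free rings.}
We simulate subtraction by storing formal differences. Let $Q\in[U^5,2U^5)$ be a power of two. We need $Q$ central \emph{multipliers} such that $(\lambda-\lambda')z\neq0$ for distinct multipliers $\lambda,\lambda'$ and all $z\ne0$. In a torsion-free ring we use $1,\dots,Q$. In a field of positive characteristic we use powers of the given element of large order. If there is no such element, the field has $O(U^5)$ elements. Comparing with powers of the generator then turns elements into $O(\log U)$-bit names, and we compute with these in an extension field of size between $Q$ and $U^{O(1)}$.

Let $v$ be a vector with at most $\kappa$ nonzero entries among at most $U^2$ keys, given by additive updates. We find its support with three tables of $r$ cells, where $r\in[32\kappa,64\kappa)$ is a power of two. Each table has its own $\kappa$-wise independent hash function. A $(\kappa+1)$-wise independent function $\lambda$ assigns multipliers to keys. A cell stores $s=\sum v_x$ and $s'=\sum\lambda(x)v_x$ over the keys hashed to it. To decode, we take the first cell that has a key $x$ hashed to it with $s\ne0$ and $s'=\lambda(x)s$. We report $x$ and subtract $(s,\lambda(x)s)$ from its three cells. We repeat this at most $\kappa$ times.

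Compare this with the ideal process, which always takes the first cell containing exactly one unreported key of the support. That process gets stuck only if some $m\ge2$ such keys occupy at most $m/2$ cells in every table. The probability of this is at most
\[
\sum_{m=2}^{\kappa}\binom\kappa m\left(\binom r{\lfloor m/2\rfloor}\Bigl(\frac m{2r}\Bigr)^m\right)^3
\le\sum_{m\ge2}\left(e\Bigl(\frac{e\kappa}{2r}\Bigr)^{3/2}\right)^m<\frac1{100}.
\]
The ideal process does not depend on $\lambda$, and at most $6\kappa$ nonempty sets of unreported support keys occur in its cells. For such a set $S'$ and a key $x$ with $S'\ne\{x\}$, the equation $s'=\lambda(x)s$ reads $\sum_{z\in S'}(\lambda(z)-\lambda(x))v_z=0$. Pick $z\in S'\setminus\{x\}$ and fix the other multipliers in the equation. At most one value of $\lambda(z)$ satisfies it. So the decoder follows the ideal process except with probability $6\kappa U^2/Q=O(1/U)$.

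Now let $\kappa=\Theta(M)$, and let $y$ be a $\kappa$-wise independent vector of multipliers. A nonzero row of $Y$ gives a zero entry of $Yy$ with probability at most $1/Q$. Applying the tables to $Yy=A(Cy)$ therefore finds the set $I$ of nonzero rows in one scan. A second scan finds the set $J$ of nonzero columns. A third feeds the elementary products in $I\times J$ to new tables and finds $S$. The probability of failure is at most $3/100+O(1/U)\le1/10$.
\qed
\end{proof}

\section{Cache-aware upper bound}\label{sec:upper}

\subsection{Algorithm overview}

We first prepare the input. Attaching the labels and ordering by inner index takes $O(\sort(N))$ I/Os. We then proceed recursively. A subproblem of size at most $M/2$ is read into memory, where its output entries are computed and emitted one at a time. On a larger subproblem we run the procedure of Lemma~\ref{lem:small}. If it gives up, we split the subproblem and recurse.

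The split balances the input and ignores the output. The output may be spread very unevenly, but at each depth at most $Z/\kappa$ subproblems have more than $\kappa$ nonzero output entries. This is all that the analysis needs.

\subsection{Computing a balanced partition}

\begin{lemma}\label{lem:split}
There is a recursion tree, determined by the input, in which depth $l$ has at most $3\cdot4^l$ subproblems. They have size at most $n_l=2N/2^l$ and compute disjoint blocks of $AC$. A subproblem at depth $l$ is reduced to at most $8$ prepared children in $O(1+n_l/B)$ I/Os, during which at most one output entry is emitted.
\end{lemma}

\begin{proof}
We divide the rows of $A$ into \emph{wide} and \emph{thin} bands. At depth $0$ there is one wide band containing all rows. To split a wide band, find the median $i$ of the row indices of its entries. The rows before $i$ and the rows after $i$ become wide bands, and row $i$ becomes a thin band. Thin bands pass unchanged to the next depth. At depth $l$ there are at most $2^l$ wide bands, each with at most $N/2^l$ entries, and fewer than $2^l$ thin bands. We divide the columns of $C$ in the same way.

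A subproblem at depth $l$ is a pair of bands of that depth, one of $A$ and one of $C$, which are not both thin. If one is thin, we keep only those of its entries whose inner index occurs in the other band. A thin band has at most one entry per inner index, so the size is at most $2N/2^l$ in all cases.

To split a subproblem we split its wide bands. This gives at most nine pairs. One pair consists of two thin bands. It is a single inner product, which we compute by a scan and emit if it is nonzero. The other pairs are the children. The median algorithm of~\cite{BFPRT} uses a linear number of I/Os, and everything else takes a constant number of scans that preserve the order by inner index.
\qed
\end{proof}

\subsection{I/O complexity analysis}

\begin{proof}[Theorem~\ref{thm:upper}]
We may assume $N>M/2$. Only subproblems of size greater than $M/2$ are split, so $n_l>M/4$ at every depth that is reached. A visited subproblem at depth $l$ therefore costs $O(n_l/B)$ I/Os.

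Let $D_l$ count the subproblems at depth $l$ that have size greater than $M/2$ and more than $\kappa$ nonzero output entries. Then $D_l\le\min(3\cdot4^l,Z/\kappa)$, and $D_l=0$ unless $2^l<4N/M$. Summing geometric series gives
\[
\sum_lD_ln_l\le2N\sum_{2^l<4N/M}\min\left(3\cdot2^l,\frac{Z}{\kappa2^l}\right)
=O\left(N\min\left(\sqrt{\frac Z\kappa},\frac NM\right)\right).
\]
Let $v_l$ be the expected number of subproblems visited at depth $l$. Each call of Lemma~\ref{lem:small} uses fresh coins, so $v_{l+1}\le8(D_l+v_l/10)$. Since $n_{l+1}=n_l/2$, the finite sum $V=\sum_lv_ln_l$ satisfies
\[
V\le2N+4\sum_lD_ln_l+\tfrac25V.
\]
The expected cost is thus $O(\sort(N)+T(N,ZM/\kappa))$. The values of $\kappa$ in Lemma~\ref{lem:small} give the three stated bounds. In case (c) nothing is random, so the bound holds in the worst case.

The whole tree has $O(N^2/M^2)$ subproblems of size greater than $M/2$. This is at most $U^4$, since $N\le2U^2$ and $M$ is large. By property~2 of Lemma~\ref{lem:small} and a union bound over all of them, visited or not, the error probability is at most $1/U$.
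\qed
\end{proof}

\section{Lower bound}\label{sec:lower}

The lower bound holds in a generous model:
\begin{itemize}
\item Memory holds at most $M$ ring elements, and an I/O moves at most $B$ of them. All other information is stored for free.
\item Ring elements are obtained from the input, $0$ and $1$ by addition, subtraction and multiplication, and may be tested for equality.
\item The algorithm knows the positions of the input entries in advance, and only has to report the support of $AC$.
\end{itemize}

The idea is to choose a ring in which an equality test reveals one parity of the unknown support. We then show that $M/B$ I/Os reveal only $O(M)$ bits, whereas the support has $\Omega(Z\log M)$ bits of entropy. The difficulty is that a memory load of input entries can determine far more than $M$ independent parities. We show that all but $O(M)$ of them concern one small block of the output, which contains few nonzero entries.

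\subsection{The ring}

A \emph{pattern} consists of sets $I_k,J_k\subseteq[U]$ for $k\in[K]$, where $K\le U$, such that the rectangles $I_k\times J_k$ cover $[U]^2$. Let $A$ have an indeterminate $a_{ik}$ in position $(i,k)$ for each $i\in I_k$. Let $C$ have an indeterminate $c_{kj}$ in position $(k,j)$ for each $j\in J_k$. All other entries are zero. Let $\mathcal F$ be the commutative polynomial ring over $\mathbb Z$ in these indeterminates, modulo all monomials of degree $3$. For a $U\times U$ matrix $P$, define the quadratic form
\[
q_P=\sum_{i,j}P_{ij}(AC)_{ij}=\sum_k\ \sum_{i\in I_k,\,j\in J_k}P_{ij}\,a_{ik}c_{kj}.
\]
The map $P\mapsto q_P$ is linear and injective.

For $X\subseteq[U]^2$ and an integer matrix $P$, let $P(X)=\sum_{x\in X}P_x\bmod2$. The forms $q_P$ with $P(X)=0$ form an ideal of $\mathcal F$, because multiplying $q_P$ by a ring element only multiplies it by an integer. Let $R_X$ be the quotient. Over $R_X$ the support of $AC$ is exactly $X$.

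We can write $R_X=\mathbb Z\oplus\mathfrak m_X$, where $\mathfrak m_X$ consists of the classes with constant term zero. Let $R=\mathbb Z\oplus\bigoplus\mathfrak m_X$, where the sum is over all patterns and all $X$, and products between different summands $\mathfrak m_X$ are zero. This is a commutative ring containing every $R_X$. It is the ring of Theorem~\ref{thm:lower}.

Fix a pattern and the coins of the algorithm. Every element that the algorithm computes has a formal value in $\mathcal F$. A test $f=g$ fails for all $X$ unless $f-g=q_P$ for an integer matrix $P$. In that case it reveals $P(X)$, and we call $P$ a \emph{query}. The execution depends on $X$ only through the answers to queries.

\subsection{The queries of a phase}

Divide the execution into \emph{phases} of $\lfloor M/B\rfloor$ I/Os. Let $\mathcal P$ be a real vector space of $U\times U$ matrices. Let $V_k\subseteq\mathbb R^{I_k}$ be spanned by the columns, and $W_k\subseteq\mathbb R^{J_k}$ by the rows, of the submatrices $P|_{I_k\times J_k}$ for $P\in\mathcal P$. The \emph{width} of $\mathcal P$ is $\sum_k(\dim V_k+\dim W_k)$.

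\begin{lemma}\label{lem:phase}
The real span of the queries made in a phase has a subspace of codimension at most $2M$ and width at most $2M$.
\end{lemma}

\begin{proof}
At most $2M$ elements are in memory at the start of the phase or are read during it. Let $\ell_s$ and $g_s$ be the linear and quadratic parts of their formal values. Let $\mathcal L$ be the real span of the products $\ell_s\ell_{s'}$. The quadratic part of any element computed in the phase lies in the span of $\mathcal L$ and the $g_s$. Hence, within the span of the queries, the matrices $P$ with $q_P\in\mathcal L$ form a subspace $\mathcal P$ of codimension at most $2M$.

For $P\in\mathcal P$, every partial derivative of $q_P$ lies in the span of the $\ell_s$. The derivative with respect to $c_{kj}$ is $\sum_{i\in I_k}P_{ij}a_{ik}$, and the derivative with respect to $a_{ik}$ is $\sum_{j\in J_k}P_{ij}c_{kj}$. So the span of the $\ell_s$ contains copies of all the $V_k$ and $W_k$, on disjoint sets of variables. The width is therefore at most $2M$.
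\qed
\end{proof}

We will use that integer vectors which are independent modulo $2$ are independent over $\mathbb R$. We also note that the hypotheses of Theorem~\ref{thm:lower} make $M$ as large as we wish when $c_1$ is large.

\begin{proof}[Theorem~\ref{thm:lower}, part (b)]
Take $K=\lceil\sqrt M\rceil$, $U=\lfloor N/(2K)\rfloor$ and $I_k=J_k=[U]$. The spaces $V_k=V$ and $W_k=W$ do not depend on $k$. Width at most $2M$ gives $\dim V+\dim W\le2\sqrt M$, so $\dim\mathcal P\le\dim V\cdot\dim W\le M$. By Lemma~\ref{lem:phase}, the queries of a phase span at most $3M$ dimensions.

Consider an execution on $X=\emptyset$ with fewer than $U^2/(3M)$ phases. Some nonempty $X$ has $P(X)=0$ for all its queries. The same execution occurs on that $X$ and reports an empty support, which is an error. So $\Omega(N^2/M^2)$ phases are needed, and hence $\Omega(N^2/(MB))$ I/Os.
\qed
\end{proof}

\subsection{A sparse pattern}

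For part (a), put
\[
\eta=M^{-1/50},\qquad K=\lceil M^{0.51}\rceil,\qquad\sigma=\eta K,
\]
so that $M\le\eta K^2\le2M$ and $\eta^4K\ge M^{0.43}$. Let $N'=\min(N,\sqrt{ZM\log M})$ and $U=\lfloor N'/(4\sigma)\rfloor$. The ratio $N'/M$ exceeds a large constant, so $U\ge K$. Also $\log U\le M^{1/3}$. We fix a pattern with the following property.

\begin{quote}
$(\ast)$ Choose any $s\le4$ distinct rows and columns in total. For uniform $k\in[K]$, the probability that all chosen rows lie in $I_k$ and all chosen columns lie in $J_k$ is between $\eta^s/2$ and $2\eta^s$.
\end{quote}

Such a pattern exists. If each index joins each set independently with probability $\eta$, a Chernoff bound shows that a given choice violates $(\ast)$ with probability at most $2e^{-\eta^4K/8}$. There are only $2^{O(M^{1/3})}$ choices. By $(\ast)$, the rectangles cover $[U]^2$ and the input has at most $4\sigma U\le N$ entries.

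\begin{lemma}\label{lem:block}
If $\mathcal P$ has width at most $2M$, there are sets $I,J\subseteq[U]$ of size $O(K)$ such that the restriction of $\mathcal P$ to the positions outside $I\times J$ has dimension $O(M)$.
\end{lemma}

We first prove an analytic version. Let $\Pi$ be a real symmetric matrix whose rows and columns are indexed by the positions in $[U]^2$. Each column of $\Pi$ is itself a $U\times U$ matrix, so the column space of $\Pi$ has a width. Write $\pi_x=\Pi_{xx}$.

\begin{lemma}\label{lem:trace}
Suppose that $0\preceq\Pi\preceq\Id$, that the column space of $\Pi$ has width at most $2M$, and that $\sum_j\pi_{(i,j)}\le\sigma$ for every $i$. Then $\tr\Pi=O(M)$.
\end{lemma}

\begin{proof}
Let $D=\tr\Pi$, and assume $D\ge M$. Let $V_k$ and $W_k$ be the spaces belonging to the column space of $\Pi$, and put $d_k=\dim V_k+\dim W_k$. We find an index $k$ for which $\tau_k=\sum_{x\in I_k\times J_k}\pi_x$ is large, and then bound $\tau_k$ using $d_k$. Expectations are over uniform $k$.

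Fix a column $j$. If $j\in J_k$, the principal submatrix of $\Pi$ on $I_k\times\{j\}$ has its columns in $V_k$ and its eigenvalues in $[0,1]$. Its trace is thus at most $d_k$. Summing over these $k$ and using $(\ast)$ gives
\[
\sum_i\pi_{(i,j)}\le\frac{4M}{\eta^2K}\le\eta D.
\]
Every row $i$ likewise has $\sum_j\pi_{(i,j)}\le\sigma\le\eta D$. By $(\ast)$ we have $\E\tau_k\ge\eta^2D/2$. Distinguishing pairs of positions that share no coordinate, one coordinate or both, we get
\[
\E\tau_k^2\le2\eta^4D^2+2\eta^3\cdot2\eta D^2+2\eta^2D\le8\eta^4D^2.
\]
By the Paley--Zygmund inequality, $\tau_k\ge\eta^2D/4$ with probability at least $1/128$.

For the upper bound we twice use $(\tr H)^2\le\rank(H)\|H\|_F^2$. This holds for every real square matrix $H$, by Cauchy--Schwarz on its singular values. For $i,i'\in I_k$ define
\[
H^{ii'}=\bigl(\Pi_{(i,j),(i',j')}\bigr)_{j,j'\in J_k},\qquad\Gamma_{ii'}=\tr H^{ii'}.
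\]
The columns of $H^{ii'}$ lie in $W_k$. Column $i'$ of $\Gamma$ is the sum over $j\in J_k$ of the vectors $(\Pi_{(i,j),(i',j)})_{i\in I_k}$, which lie in $V_k$. So all these matrices have rank at most $d_k$. Since $\tr\Gamma=\tau_k$,
\begin{equation}\label{eq:trace}
\tau_k^2\le d_k(\alpha_k+d_k\beta_k),\quad\text{where }
\alpha_k=\sum_{i}\Gamma_{ii}^2\text{ and }\beta_k=\sum_{i\ne i'}\|H^{ii'}\|_F^2.
\end{equation}

We have $\E d_k\le2M/K\le2\sigma$. As $\Gamma_{ii}=\sum_{j\in J_k}\pi_{(i,j)}$, property $(\ast)$ gives
\[
\E\alpha_k\le2\eta^2D+2\eta^3\sigma D\le4\eta^3\sigma D.
\]
Each term of $\beta_k$ involves two distinct rows and at least one column. Hence $\E\beta_k\le2\eta^3\tr\Pi^2\le2\eta^3D$.

Since $3/400<1/128$, Markov's inequality gives a $k$ with $\tau_k\ge\eta^2D/4$ for which $d_k$, $\alpha_k$ and $\beta_k$ are at most $400$ times their means. Then~\eqref{eq:trace} reads $\eta^4D^2=O(\eta^3\sigma^2D)$. So $D=O(\sigma^2/\eta)=O(M)$.
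\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:block}]
It suffices to find $O(K)$ rows $I$ such that the restriction of $\mathcal P$ to the other rows has dimension $O(M)$. The set $J$ is found symmetrically, and the two dimension bounds add.

Let the columns of a matrix $G$ be a basis of $\mathcal P$, and let $G_i$ consist of the rows of $G$ indexed by the positions $(i,\cdot)$. Choose $b$ so large that, for every $I\subseteq[U]$, all nonzero eigenvalues of $e^b\sum_{i\notin I}G_i^{\top}G_i$ are at least $1$. Minimize
\[
\phi(t)=\ln\det\Bigl(\Id+\sum_ie^{t_i}G_i^{\top}G_i\Bigr)-\sigma\sum_it_i
\qquad\text{over }t\in(-\infty,b]^U.
\]
The minimum is attained because $\phi(t)\ge-\sigma\sum_it_i$. At a minimizer $t$, let $\tilde G$ be $G$ with each $G_i$ multiplied by $e^{t_i/2}$, and put
\[
\Pi=\tilde G\,(\Id+\tilde G^{\top}\tilde G)^{-1}\tilde G^{\top}.
\]
The nonzero eigenvalues of $\Pi$ are $\mu/(1+\mu)$, where $\mu$ ranges over the eigenvalues of $\tilde G^{\top}\tilde G$. Its column space is $\mathcal P$ with the rows of every matrix rescaled, which does not change the width. Moreover
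\[
\frac{\partial\phi}{\partial t_i}=\sum_j\pi_{(i,j)}-\sigma.
\]
At the minimizer this derivative is at most $0$, with equality on $I=\{i:t_i<b\}$. So Lemma~\ref{lem:trace} applies, and $\sigma|I|\le\tr\Pi=O(M)$. This gives $|I|=O(K)$.

Let $\rho$ be the rank of $\sum_{i\notin I}G_i^{\top}G_i$, which is the dimension we want to bound. Since $\tilde G^{\top}\tilde G\succeq e^b\sum_{i\notin I}G_i^{\top}G_i$, at least $\rho$ of the eigenvalues $\mu$ are at least $1$. Hence $\rho\le2\tr\Pi=O(M)$.
\qed
\end{proof}

\subsection{Encoding the support}

\begin{proof}[Theorem~\ref{thm:lower}, part (a)]
Put each position in $X$ independently with probability $p=\eta/\log M$. Let $c_2K$ be the bound on $|I|$ and $|J|$ in Lemma~\ref{lem:block}, and let $m=p(c_2K)^2=\Theta(M/\log M)$. Call $X$ \emph{typical} if $pU^2/2\le|X|\le2pU^2$ and every rectangle $I\times J$ with $|I|,|J|\le c_2K$ contains at most $6m$ points of $X$.

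A given rectangle violates this with probability at most $2^{-6m}$, and there are $2^{O(K\log U)}=2^{O(M^{0.85})}$ rectangles. Also $pU^2\ge M/\log M$. So $X$ is typical with probability at least $0.9$. A typical $X$ is a legal input, since
\[
|X|\le2pU^2\le\frac{N'^2}{8M\log M}\le Z.
\]
Each typical $X$ has probability at most $p^{pU^2/2}\le2^{-\eta U^2/100}$.

Suppose that the algorithm uses at most $t$ expected I/Os on every legal input. On each of them, with probability at least $1/2$, it is correct and uses at most $6t$ I/Os. We can therefore fix its coins so that this happens on a family $\mathcal X$ of typical sets of total probability at least $0.45$. These executions have at most $\Phi=1+O(tB/M)$ phases.

We encode each $X\in\mathcal X$ with $O(M)$ bits per phase. By Lemmas~\ref{lem:phase} and~\ref{lem:block}, each phase has a rectangle $I\times J$ with $|I|,|J|\le c_2K$ outside which its queries span $O(M)$ real dimensions. For each phase we write down:
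\begin{enumerate}
\item the sets $I$ and $J$, using $O(K\log U)=O(M)$ bits;
\item the points of $X$ in $I\times J$, using $O(m\log K)=O(M)$ bits;
\item the answer to each query whose restriction to the positions outside $I\times J$ is independent, modulo $2$, of the restrictions of the earlier queries in the phase. There are $O(M)$ such queries.
\end{enumerate}
A decoder simulates the algorithm on formal values. It knows $X$ inside the current rectangle, so the answer to any query is either the next bit of item~3 or follows by linearity from earlier answers. It thus reproduces the output of the algorithm, which is $X$.

It follows that $|\mathcal X|\le2^{O(M\Phi)}$, and so $0.45\le2^{O(M\Phi)-\eta U^2/100}$. Since $\eta U^2=\Theta(N'^2/M)$, we get $\Phi=\Omega(N'^2/M^2)$. As $N'/M$ exceeds a large constant,
\[
t=\Omega\left(\frac{N'^2}{MB}\right)=\Omega\left(\min\left(\frac{Z\log M}{B},\frac{N^2}{MB}\right)\right),
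\]
as claimed.
\qed
\end{proof}

\end{document}
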